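\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\res}{Res}

\begin{document}
\title{The Bessel kernel determinant on large intervals:\\ a short proof with no arithmetic conditions}
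\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blackstone, Charlier and Lenells found the asymptotic probability that the Bessel point process leaves $g+1$ large intervals empty. Their formula contains an integral of $\theta$-functions along a linear flow on a torus, which they evaluated under an ergodicity assumption and a Diophantine assumption. We give a short proof of their formula. One exact row vector is compared with explicit local solutions by means of a partition of unity and the Cauchy--Pompeiu formula; no contours are deformed and no small-norm Riemann--Hilbert theory is used. A Wronskian identity then evaluates the integral for every configuration of intervals, so both assumptions can be dropped.
\end{abstract}

\section{Introduction}
Fix $\alpha>-1$, an integer $g\geq0$, and $\vec x=(x_1,\dots,x_{2g+1})$ with $0<x_1<\dots<x_{2g+1}$. The Bessel point process, which describes the hard edge of many random matrix ensembles, is the determinantal process on $(0,+\infty)$ with kernel
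\begin{equation}\label{kernel}
K(x,y)=\frac{J_\alpha(\sqrt x)\sqrt y\,J_\alpha'(\sqrt y)-\sqrt x\,J_\alpha'(\sqrt x)J_\alpha(\sqrt y)}{2(x-y)}.
\end{equation}
It avoids the set $\mathcal I_g=(0,x_1)\cup(x_2,x_3)\cup\dots\cup(x_{2g},x_{2g+1})$ with probability
\[
F(\vec x)=\det(1-\cK|_{\mathcal I_g}),
\]
where $\cK$ is the operator with kernel $K$. Our subject is the behavior of $F(r\vec x)$ as $r\to+\infty$.

\paragraph{Known results.}
For $g=0$ the expansion goes back to Tracy and Widom \cite{TW}, and its constant term was established in \cite{Ehr,DKV}. The case of arbitrary $g$ is due to Blackstone, Charlier and Lenells \cite{BCL}. They proved Theorem \ref{thm1} below by a Deift--Zhou steepest descent analysis. They then studied the integral in it using Fourier series when the frequencies $\Omega_j$ are Diophantine, and using Birkhoff's ergodic theorem when the $\Omega_j$ are rationally independent.

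\paragraph{Statement of results.}
The constants are those of \cite{BCL}, written as integrals over real intervals. Put $x_0=0$, $x_{2g+2}=+\infty$, and define the \emph{gaps} and the \emph{bands}
\[
\Gamma_k=(-x_{2k+1},-x_{2k}),\quad 0\le k\le g,\qquad\quad E_j=(-x_{2j},-x_{2j-1}),\quad 1\le j\le g+1,
\]
with unions $\Gamma=-\mathcal I_g$ and $E$. Let $\cR(z)=\prod_{j=1}^{2g+1}(z+x_j)$. On the closed upper half-plane we take the branch of $\sqrt{\cR}$ that is positive on $(-x_1,+\infty)$. The Riemann surface $X$ of $\sqrt\cR$ has a canonical homology basis whose periods, for $\eta$ a polynomial multiple of $ds/\sqrt{\cR(s)}$, are
\begin{equation}\label{periods}
\oint_{A_j}\eta=-2\sum_{k=j}^g\int_{\Gamma_k}\eta,\qquad \oint_{B_j}\eta=-2\int_{E_j}\eta,\qquad 1\le j\le g.
\end{equation}
Let $\vec\omega=(\omega_1,\dots,\omega_g)$ be the holomorphic differentials with $\oint_{A_j}\omega_k=\delta_{jk}$, and let $\tau_{jk}=\oint_{B_j}\omega_k$. The matrix $\tau$ is symmetric with positive definite imaginary part \cite[Ch.~III]{FaK}, and by \eqref{periods} it is purely imaginary. Hence
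\[
\theta(\vec\lambda)=\sum_{\vec n\in\Z^g}e^{\pi i\,\vec n\cdot\tau\vec n+2\pi i\,\vec n\cdot\vec\lambda}
\]
commutes with complex conjugation and, by Poisson summation, is positive on $\R^g$. It is even, and
\begin{equation}\label{quasi}
\theta(\vec\lambda+\vec n+\tau\vec m)=e^{-\pi i\,\vec m\cdot\tau\vec m-2\pi i\,\vec m\cdot\vec\lambda}\,\theta(\vec\lambda),\qquad \vec m,\vec n\in\Z^g.
\end{equation}

Let $q(z)=\frac12z^g+q_{g-1}z^{g-1}+\dots+q_0$ be the real polynomial with $\int_{\Gamma_k}q\,ds/\sqrt\cR=0$ for $1\le k\le g$. Set
\[
c=q_{g-1}-\frac14\sum_{j=1}^{2g+1}x_j,\qquad \Omega_j=-i\oint_{B_j}\frac{q(s)\,ds}{\sqrt{\cR(s)}},\qquad
a_{j,m}=-2\sum_{k=j}^g\int_{\Gamma_k}\frac{s^{m-1}\,ds}{\sqrt{\cR(s)}},
\]
where $j=0$ is allowed in $a_{j,m}$. Define real numbers $\tilde\alpha_0,\dots,\tilde\alpha_g$ and $d_1$ by
\begin{equation}\label{alphas}
\tilde\alpha_0=\frac\alpha2,\qquad \sum_{j=0}^g\tilde\alpha_ja_{j,m}=0\quad(1\le m\le g),\qquad d_1=\frac12\sum_{j=0}^g\tilde\alpha_ja_{j,g+1},
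\end{equation}
and let $\vec\nu(r)\in\R^g$ have components $\nu_j(r)=-\tilde\alpha_j-\Omega_j\sqrt r/(2\pi)$.

Finally, let $\cA=\int_\infty\vec\omega$ be the Abel map with base point $\infty$. Modulo periods, this is the map $\vec\varphi+\vec e_1/2$ of \cite{BCL}. By a theorem of Riemann \cite[Ch.~VI]{FaK}, the multi-valued function $\theta(\cA+\vec\lambda)$ on $X$ either vanishes identically or has exactly $g$ zeros, counted with multiplicity. For $\vec\lambda\in\R^g$ it is nonzero at $\infty$. So it has $g$ zeros, lying over points $b_1(\vec\lambda),\dots,b_g(\vec\lambda)\in\C$, and we put
\[
\cB(z,\vec\lambda)=\frac{\prod_{k=1}^g(z-b_k(\vec\lambda))}{q(z)}.
\]

\begin{theorem}[The general case, \cite{BCL}]\label{thm1}
For each $M>0$ there is a constant $\widetilde C$ such that, as $r\to+\infty$,
\[
\log F(r\vec x)=c\,r-d_1\sqrt r+\frac{1-4\alpha^2}{16}\log r+\log\theta(\vec\nu(r))-\frac1{32}\sum_{j=1}^{2g+1}\int_M^r\cB(-x_j,\vec\nu(s))\frac{ds}s+\widetilde C+\bigO(r^{-\frac12}).
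\]
\end{theorem}

\begin{theorem}[The integral along the flow]\label{thm2}
For every $\vec x$ and every $j=1,\dots,2g+1$,
\begin{equation}\label{mean}
\int_0^T\cB(-x_j,\vec\nu(t^2))\,dt=2T+\bigO(1)\qquad\text{as }T\to+\infty.
\end{equation}
Moreover, for each $M>0$ there is a constant $C_j$ such that
\begin{equation}\label{logmean}
\int_M^r\cB(-x_j,\vec\nu(s))\frac{ds}s=2\log r+C_j+\bigO(r^{-\frac12})\qquad\text{as }r\to+\infty.
\end{equation}
\end{theorem}

Substituting \eqref{logmean} into Theorem \ref{thm1} gives a closed formula.

\begin{corollary}[Large gap asymptotics for all configurations]\label{cor}
For every $g\ge0$, $\alpha>-1$ and $\vec x$, there is a constant $C$ such that
\[
F(r\vec x)=\exp\Big(c\,r-d_1\sqrt r-\frac{g+2\alpha^2}8\log r+\log\theta(\vec\nu(r))+C+\bigO(r^{-\frac12})\Big)\qquad\text{as }r\to+\infty.
\]
\end{corollary}

\begin{remark}
These statements contain Theorems 1.1--1.3 and Corollaries 1.4--1.5 of \cite{BCL} (numbered as in the January 2021 version). In particular, the time averages called $\cB_j$ there exist and always equal $2$. In \cite{BCL}, Corollary \ref{cor} requires $\vec\Omega$ to be both Diophantine and rationally independent. Like \cite{BCL}, we do not determine $C$.
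\end{remark}

\begin{remark}
For $g=0$, read $\theta\equiv1$ and $q_{-1}=0$. Then $c=-x_1/4$ and $d_1=-\alpha\sqrt{x_1}$, and Corollary \ref{cor} is the expansion of \cite{TW}.
\end{remark}

\paragraph{Related work.}
Gaps on several intervals were first analyzed for the sine process, by Widom \cite{Wid} and by Deift, Its and Zhou \cite{DIZ}. For the sine process on two intervals, Fahs and Krasovsky \cite{FK} evaluated the logarithmic and constant terms. Xu, Zhang and Zhao \cite{XZZ} recently carried the scheme of \cite{DIZ,BCL} over to the confluent hypergeometric kernel.

Our building blocks are known. The vector $y$ of Section \ref{sec:diff} comes from \cite{IIKS}, and Dyson \cite{Dy} already treated the size of a gap as the space variable of a Schr\"odinger equation. The use of $\theta$-functions, corrected by Bessel functions at the endpoints, is due to \cite{DIZ}. The pair $(u,v)$ of Section \ref{sec:global} is, up to normalization, the first row of the global parametrix of \cite{BCL}; it is a Baker--Akhiezer function \cite{IM}. Estimating errors by a $\dbar$-equation is an idea of McLaughlin and Miller \cite{MM}. Formula \eqref{mean} is a finite-gap case, with bounded remainder, of the identity of Johnson and Moser \cite{JM} between the mean of a Green's function and the derivative of the Floquet exponent.

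The proof is shorter than that of \cite{BCL} for three reasons.
\begin{itemize}
\item Each local solution is defined on the whole upper half-plane, and a partition of unity joins them. This replaces the chain of Riemann--Hilbert problems, the lenses, the local conformal maps and the small-norm theory.
\item The second row of the parametrix is the $\sqrt r$-derivative of the first, and the Bessel model is normalized so that its first correction is diagonal. The error term then involves only the product $uv$, and the parametrix never has to be expanded at a finite branch point.
\item The pair $(u,v)$ solves a Schr\"odinger equation, which makes the integrand in \eqref{mean} an exact derivative. This replaces the Diophantine estimates, the ergodic theorem, the study of the Abel map on real divisors and the evaluation of a $g$-fold integral.
\end{itemize}

\paragraph{Overview of the paper.}
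Section \ref{sec:diff} encodes the logarithmic derivative of $F$ in a row vector. Sections \ref{sec:global} and \ref{sec:local} construct the explicit solutions, and Section \ref{sec:dbar} compares them with this vector. The theorems are deduced in Section \ref{sec:proofs}. Appendix \ref{app} collects the formulas for Bessel functions.

\section{Differential identity for $F$}\label{sec:diff}
From now on $t=\sqrt r$, a dot denotes $\partial_t$, $\vec\nu=\vec\nu(t^2)$, and
\[
h(t)=\partial_t\log F(t^2\vec x).
\]
We work in the upper half-plane $\C_+$, with principal branches. Values on $\R$ are boundary values from above. These will be continuous outside $Z=\{0,-x_1,\dots,-x_{2g+1}\}$. Estimates in which $z$ tends to a point are meant for fixed $t$, uniformly in $\overline{\C_+}$. Let
\[
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Q=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad L=\begin{pmatrix}1&0\\i&1\end{pmatrix},\qquad U=\begin{pmatrix}1&i/2\\0&1\end{pmatrix},
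\]
and note that
\begin{equation}\label{LU}
(u,v)LU=(2\re u,-\im u)\qquad\text{whenever }\bar u=iv.
\end{equation}
We call a row vector or $2\times2$ matrix $\Psi$ \emph{admissible} on a subset of $\R\setminus Z$ if, on that subset,
\[
\Psi\text{ is real on }\Gamma,\qquad \Psi U\text{ is real on }E,\qquad \Psi e^{\pi i\alpha\sigma_3/2}\text{ is real on }(0,+\infty).
\]
If $\Psi_1$ and $\Psi_2$ are admissible on an interval and $\Psi_2$ is invertible, then $\Psi_1\Psi_2^{-1}$ is real there, so it continues analytically by reflection.

We also recall how Cauchy integrals behave at an endpoint \cite[Ch.~4]{Mus}. If $f$ is analytic and $\gamma>-1$, then as $z\to0$ the integral $\int_{-\epsilon}^0|s|^\gamma f(s)\frac{ds}{s-z}$ is $\bigO(|z|^{\min(\gamma,0)})$ when $\gamma\ne0$, and is $f(0)\log z+\bigO(1)$ when $\gamma=0$.

With $\Phi_\alpha$ and $N_\alpha$ as in Appendix \ref{app}, put
\begin{equation}\label{bare}
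\Psi_0(z)=\begin{pmatrix}\phi_0&\psi_0\\\dot\phi_0&\dot\psi_0\end{pmatrix}=t^{\sigma_3/2}\Phi_\alpha(t\sqrt z)=z^{-\sigma_3/4}Q\,e^{(t\sqrt z-\pi i\alpha/2)\sigma_3}N_\alpha(t\sqrt z),
\end{equation}
so that $\phi_0=\sqrt{2\pi t}\,e^{-\pi i\alpha/2}I_\alpha(t\sqrt z)$ and $\psi_0=\sqrt{2t/\pi}\,e^{\pi i\alpha/2}K_\alpha(t\sqrt z)$. By Lemma \ref{lem:bessel}, $\det\Psi_0=-2$, the matrix $\Psi_0U$ is real on $(-\infty,0)$, and $\Psi_0e^{\pi i\alpha\sigma_3/2}$ is real on $(0,+\infty)$.

\begin{proposition}\label{prop:diff}
For each $t>0$ there is a row vector $(\phi,\psi)$, analytic in $\C_+$ and admissible on $\R\setminus Z$, with the following behavior.
\begin{itemize}
\item[(a)] As $z\to-x_j$, $(\phi,\psi)=\bigO(\log|z+x_j|)$.
\item[(b)] As $z\to0$, $z^{-\alpha/2}\phi=\bigO(1)$ and $z^{\alpha/2}\psi=o(z^{-1})$.
\item[(c)] As $z\to\infty$, $(\phi,\psi)=\big(1+\bigO(z^{-1}),\,-hz^{-1}+\bigO(z^{-2})\big)\Psi_0$.
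\end{itemize}
\end{proposition}

\begin{proof}
Since $\phi_0(-x)=\sqrt{2\pi t}\,J_\alpha(t\sqrt x)$, we have $F(t^2\vec x)=\det(1-\cK_t)$, where $\cK_t$ acts on $L^2(\Gamma)$ with kernel
\begin{equation}\label{kt}
k_t(z,s)=t^2K(-t^2z,-t^2s)=\frac{\dot\phi_0(z)\phi_0(s)-\phi_0(z)\dot\phi_0(s)}{4\pi(z-s)}=\frac1{4\pi}\int_0^t\phi_0(z;t')\phi_0(s;t')\,dt'.
\end{equation}
The last equality follows from Bessel's equation $\ddot\phi_0=(z+(\alpha^2-\frac14)t^{-2})\phi_0$. Because the Hankel transform is unitary, $k_t$ defines an orthogonal projection on $L^2(-\infty,0)$. Its range consists of real-analytic functions, and no nonzero such function is supported in $\Gamma$. Hence $1-\cK_t$ is invertible. Put $\phi=(1-\cK_t)^{-1}\phi_0$. By \eqref{kt}, $\dot\cK_t$ has rank one and
\[
h=-\frac1{4\pi}\int_\Gamma\phi_0\phi\,ds.
\]
The formula $\phi(z)=\phi_0(z)+\int_\Gamma k_t(z,s)\phi(s)ds$ extends $z^{-\alpha/2}\phi$ to an entire function. It also says that $\phi$ is the first entry of
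\[
(\phi,\psi):=y\Psi_0,\qquad y(z)=(y_1,y_2)=(1,0)+\frac1{4\pi}\int_\Gamma\frac{(-\dot\phi_0(s),\phi_0(s))\,\phi(s)}{z-s}\,ds.
\]
Properties (a) and (c) are now clear. On $E\cup(0,+\infty)$ the vector $y$ is real, so $(\phi,\psi)$ is admissible there. On $\Gamma$, $\phi$ is real and $\im y=\frac14\phi\,(\dot\phi_0,-\phi_0)$, so
\[
\big(0,\ \im\psi+\tfrac12\phi\big)=\im(y\Psi_0U)=\tfrac14\phi\,(\dot\phi_0,-\phi_0)\Psi_0U=\big(0,\tfrac12\phi\big).
\]
Thus $\psi$ is real on $\Gamma$.

For (b), use $\psi\phi_0=\phi\psi_0-2y_2$. Both terms on the right are $\bigO(|z|^{\min(\alpha,0)}\log|z|)=o(z^{-1})$, while $z^{-\alpha/2}\phi_0$ has a nonzero limit.
\end{proof}

\section{Global parametrix}\label{sec:global}
\subsection{The $\fg$-function}
For $z\in\overline{\C_+}$, with all paths (including that of $\cA$) in $\overline{\C_+}$, define
\[
\fg(z)=\int_{-x_1}^z\frac{q(s)\,ds}{\sqrt{\cR(s)}},\qquad
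\fd(z)=\sqrt{\cR(z)}\sum_{k=0}^g\int_{\Gamma_k}\frac{(\tilde\alpha_0+\dots+\tilde\alpha_k)\,ds}{\sqrt{\cR(s)}\,(s-z)},\qquad G=t\fg+\fd-\frac{\pi i\alpha}2.
\]
The function $\fd$ is bounded near each $-x_j$ and equals $\frac\alpha2\log z+\bigO(1)$ near $0$. Let $\vec e_1,\dots,\vec e_g$ be the standard basis of $\R^g$, and put $\vec e_{g+1}=\vec 0$, $\vec m_k=\vec e_1+\dots+\vec e_k$ and $\zeta=z^{-1/2}$.

\begin{lemma}\label{lem:g}
\begin{itemize}
\item[(a)] We have $q(-x_j)\neq0$ for all $j$. The real part of $\fg$ is zero on $\overline E$ and positive on $\overline{\C_+}\setminus\overline E$. Its imaginary part is strictly decreasing on each band and equals $\frac12\vec m_k\cdot\vec\Omega$ on $\Gamma_k$.
\item[(b)] On $E_j$, $\re G=0$ and $\re\cA=-\frac12\vec e_j$. On $\Gamma_k$, $\overline G=G+2\pi i\,\vec m_k\cdot\vec\nu$ and $\overline\cA=\cA-\tau\vec m_k$. On $(0,+\infty)$, $\fg$, $\fd$ and $\cA$ are real.
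\item[(c)] Near $\infty$, the functions $\fg$, $\fd$ and $\cA$ are odd Laurent series in $\zeta$:
\[
\fg=\zeta^{-1}-2c\zeta+\bigO(\zeta^3),\qquad\fd=d_1\zeta+\bigO(\zeta^3),\qquad\cA=-\frac{\vec\Omega}{2\pi}\zeta+\bigO(\zeta^3).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The root $\sqrt\cR$ is real on $\R\setminus E$ and lies in $i(-1)^{j-1}\R_+$ on $E_j$. By its definition, $q$ has a zero in each of $\Gamma_1,\dots,\Gamma_g$, and hence no other zeros. So $\fg'\in-i\R_+$ on $E$. Integrating along $\R$ and using \eqref{periods} gives the boundary values of $\fg$ and $\cA$. Next, $\fd$ is imaginary on $E$ and real on $(0,+\infty)$, and $\im\fd=\pi(\tilde\alpha_0+\dots+\tilde\alpha_k)$ on $\Gamma_k$ by the Plemelj formula. This proves (b).

We have $\fg'=\frac12z^{-1/2}+cz^{-3/2}+\cdots$. The constant of integration vanishes, because $\fg$ is real near $+\infty$ and imaginary near $-\infty$. After reflection, $\re\fg$ is harmonic in $\C\setminus\overline E$, zero on $\overline E$, and equal to $\re\sqrt z+o(1)$ at infinity. The minimum principle completes (a).

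Expanding the Cauchy kernel gives $\fd=\frac12\sqrt\cR\sum_{m\ge1}z^{-m}\sum_{j=0}^g\tilde\alpha_ja_{j,m}$, and \eqref{alphas} applies. Finally, write $\omega_j=(\gamma_jz^{-3/2}+\cdots)dz$, so that $\cA_j=-2\gamma_j\zeta+\cdots$. Integrate $\fg\omega_j$ around a large half-disk and take imaginary parts. On the real line only the gaps contribute, so
\[
0=\pi\gamma_j+\frac12\sum_{k=1}^g\vec m_k\cdot\vec\Omega\int_{\Gamma_k}\omega_j=\pi\gamma_j-\frac14\sum_{l=1}^g\Omega_l\oint_{A_l}\omega_j=\pi\gamma_j-\frac{\Omega_j}4.\qedhere
\]
\end{proof}

\subsection{Construction of $P$}
Let $\beta(z)=\prod_{k=1}^g(z+x_{2k})^{1/4}\prod_{k=0}^g(z+x_{2k+1})^{-1/4}$. It is positive on $\R\setminus\overline E$ and satisfies $\bar\beta=i\beta$ on $E$. For $t\geq0$ define
\begin{equation}\label{uv}
u=\beta e^{G}\,\frac{\theta(\vec0)\,\theta(\vec\nu-\cA)}{\theta(\vec\nu)\,\theta(\cA)},\qquad
v=\beta e^{-G}\,\frac{\theta(\vec0)\,\theta(\vec\nu+\cA)}{\theta(\vec\nu)\,\theta(\cA)},\qquad
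P=\begin{pmatrix}u&v\\\dot u&\dot v\end{pmatrix}.
\end{equation}

\begin{proposition}\label{prop:P}
The matrix $P$ is analytic in $\C_+$ and has the following properties.
\begin{itemize}
\item[(a)] $P$ is admissible on $\Gamma\cup(0,+\infty)$, and $PL$ is admissible on $E$.
\item[(b)] $P=\bigO(|z+x_j|^{-1/4})$ near $-x_j$, and $Pz^{-\alpha\sigma_3/2}$ is bounded near $0$.
\item[(c)] $Pe^{-t\fg\sigma_3}$ is bounded on compact subsets of $\overline{\C_+}\setminus Z$, uniformly in $t$.
\item[(d)] Near $\infty$,
\[
(u,v)=z^{-1/4}\big(f(\zeta,t),f(-\zeta,t)\big)e^{(t\sqrt z-\pi i\alpha/2)\sigma_3},\qquad f=1-h_0\zeta+\bigO(\zeta^2),
\]
where $f$ is analytic in $\zeta$ and smooth in $t$, and $h_0(t)=2ct-d_1+\partial_t\log\theta(\vec\nu)$.
\item[(e)] $\det P=-2$, and $u$ and $v$ both solve $\ddot w=(z+V(t))w$ for some $V$ independent of $z$. Moreover,
\begin{equation}\label{product}
\sqrt{\cR}\,uv=p(z;t):=\prod_{k=1}^g(z-b_k(\vec\nu)),
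\end{equation}
and $p$ has real coefficients.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:g}(b), $\cA(-x_{2k})=\frac12(\tau\vec m_k-\vec e_k)$ for $1\le k\le g$. Since $\theta$ is even and $\vec m_k\cdot\vec e_k=1$, \eqref{quasi} shows that $\theta$ vanishes at this point. This accounts for all $g$ zeros of $\theta(\cA)$ on $X$, so each is simple in the coordinate $\sqrt{z+x_{2k}}$. Analyticity and (b) follow, and the bounds in (b) hold for all $t$-derivatives of $(u,v)$.

On $\Gamma_k$, conjugation multiplies $e^{\pm G}$ by $e^{\pm2\pi i\vec m_k\cdot\vec\nu}$. By \eqref{quasi}, it multiplies $\theta(\vec\nu\mp\cA)/\theta(\cA)$ by the inverse factor. So $u$ and $v$ are real there. On $E$, conjugation changes the signs of $G$ and of $\cA$ modulo $\Z^g$, so $\bar u=iv$. On $(0,+\infty)$, the row $(u,v)e^{\pi i\alpha\sigma_3/2}$ is real. These relations can be differentiated in $t$, and with \eqref{LU} they give (a).

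Part (c) holds because $e^{-t\fg}u$ and $e^{t\fg}v$ depend on $t$ only through $\vec\nu\in\R^g/\Z^g$, and do so smoothly. Part (d) follows from Lemma \ref{lem:g}(c), since $\nabla\theta(\vec0)=0$ and $\partial_t\vec\nu=-\vec\Omega/2\pi$.

For (e), consider $u\dot v-\dot uv$, $\dot u\ddot v-\ddot u\dot v$ and $\sqrt\cR\,uv$. By the relations above, each is real on $\R\setminus Z$. Each is also $\bigO(|z+x_j|^{-1/2})$ near $-x_j$ and bounded near $0$, and therefore extends to an entire function. By (d), they are asymptotic to $-2$, $2z$ and $z^g$. So the first equals $-2$, the second has the form $2(z+V(t))$, and the third is a real monic polynomial of degree $g$. Differentiating the first gives $u\ddot v=\ddot uv$. Hence
\[
-2\ddot u=\ddot u(u\dot v-\dot uv)=u(\ddot u\dot v-\dot u\ddot v)=-2(z+V)u,
\]
and likewise for $v$. Lastly, $\sqrt\cR\,uv$ is the product of $\theta(\vec\nu+\cA)\theta(\vec\nu-\cA)$ and a constant multiple of $\prod_k(z+x_{2k})/\theta(\cA)^2$. The latter has no finite zeros or poles on $X$. Exchanging the sheets changes the sign of $\cA$, so the roots of the polynomial are the $b_k(\vec\nu)$.
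\end{proof}

\section{Local parametrices}\label{sec:local}
Let $n=2g+2$. The points $z_0=0$, $z_j=-x_j$ $(0<j<n)$ and $z_n=\infty$ cut the circle $\R\cup\{\infty\}$ into arcs. Let $S_j$ consist of $z_j$ and the two open arcs adjacent to it. The sets $D_j=(\C\setminus\R)\cup S_j$ form an open cover of the Riemann sphere.

Put $\xi_j=\fg-\fg(z_j)$ for $0<j<n$, and $\xi_n=\fg$. By Lemma \ref{lem:g}, $\re\xi_j>0$ in $\C_+$. For $j\geq1$, one of the two arcs of $S_j$ is a band. On it, $\xi_j\in i\R_+$ if $j$ is odd or $j=n$, and $\xi_j\in-i\R_+$ otherwise. On the other arc, $\xi_j>0$. The parametrix at $z_j$ is $P\Lambda_j$, where
\[
\Lambda_0=I,\qquad
\Lambda_j=\begin{cases}N_0(t\xi_j),&j\text{ odd},\\[2pt]
\sigma_3\overline{N_0(t\overline{\xi_j})}\,\sigma_3,&j\text{ even},\ 0<j<n,\end{cases}
\qquad\Lambda_n=N_\alpha(t\xi_n).
\]
Each $\Lambda_j$ is analytic in all of $\C_+$ and has determinant $1$. Let $\kappa_j=-\frac18$ for $0<j<n$, and $\kappa_n=\frac{4\alpha^2-1}8$.

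\begin{lemma}\label{lem:local}
The matrix $P\Lambda_j$ is admissible on $S_j\setminus\{z_j\}$. Define $\eta_j$ by $I+\eta_j=PL(P\Lambda_j)^{-1}$. As $t\to+\infty$, uniformly on compact subsets of $(\C_+\cup S_j)\setminus\{z_j\}$,
\begin{equation}\label{eta}
\eta_0=\bigO(t^{-2}),\qquad\eta_j=\frac{\kappa_j}{t\xi_j}P\sigma_3P^{-1}+\bigO(t^{-2})=\bigO(t^{-1}),\quad 1\le j\le n.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:P}(c) and (e), $Pe^{-t\fg\sigma_3}$ and its inverse are bounded on such sets. For $j=0$, admissibility is Proposition \ref{prop:P}(a), and $\eta_0=P(L-I)P^{-1}=\bigO(e^{-2t\re\fg})$ is exponentially small.

Now let $j$ be odd or $j=n$. On the band, $P\Lambda_jU=(PLU)\cdot(LU)^{-1}\Lambda_jU$ is a product of real matrices, by Proposition \ref{prop:P}(a) and Lemma \ref{lem:bessel}(a). The same two statements give admissibility on the other arc. On a compact set, $\xi_j$ stays away from $0$ and within the sector of Lemma \ref{lem:bessel}(b). Hence
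\[
L\Lambda_j^{-1}=e^{-t\xi_j\sigma_3}\Big(I+\frac{\kappa_j}{t\xi_j}\sigma_3+\bigO(t^{-2})\Big)e^{t\xi_j\sigma_3}.
\]
Since $\xi_j-\fg$ is purely imaginary, conjugating by $P$ gives \eqref{eta}.

The remaining $j$ are handled in the same way, because the map $Y\mapsto\sigma_3\overline Y\sigma_3$ is multiplicative, preserves real matrices, and fixes $L$ and $U$.
\end{proof}

\begin{proposition}\label{prop:rho}
The row vector $\rho_j=(\phi,\psi)(P\Lambda_j)^{-1}$ extends analytically to $D_j$, with $\rho_j(\bar z)=\overline{\rho_j(z)}$. Moreover,
\begin{equation}\label{rhon}
\rho_n(z)=\Big(1+\bigO(z^{-1}),\ \frac{h_0-h}z+\bigO(z^{-2})\Big)\qquad\text{as }z\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
By admissibility, $\rho_j$ extends by reflection to $D_j\setminus\{z_j\}$. It remains to remove the singularity at $z_j$. We combine Propositions \ref{prop:diff} and \ref{prop:P}. At $z_0$ they give $\rho_0=o(z^{-1})$. For $0<j<n$ we have $|\xi_j|\asymp|z-z_j|^{1/2}$, so Lemma \ref{lem:bessel}(c) gives $\rho_j=\bigO(|z-z_j|^{-3/4}\log|z-z_j|)$. These singularities are removable.

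At infinity, $\fg-\sqrt z=\bigO(\zeta)$. By Lemma \ref{lem:bessel}(b),
\[
N_\alpha(t\sqrt z)N_\alpha(t\fg)^{-1}=e^{-t\sqrt z\sigma_3}\big(I+\bigO(\zeta^2)\big)e^{t\sqrt z\sigma_3},
\]
because the factors $L$ cancel and the two diagonal corrections differ by $\bigO(\zeta^3)$. So \eqref{bare} and Proposition \ref{prop:diff}(c) give
\[
(\phi_*,\psi_*):=(\phi,\psi)\Lambda_n^{-1}=z^{-1/4}\big(1-h\zeta+\bigO(\zeta^2),\ 1+h\zeta+\bigO(\zeta^2)\big)e^{(t\sqrt z-\pi i\alpha/2)\sigma_3}.
\]
By Proposition \ref{prop:P}(d),
\[
\rho_n=\tfrac12\big(\psi_*\dot u-\phi_*\dot v,\ \phi_*v-\psi_*u\big)=\big(1+\bigO(\zeta),\ (h_0-h)\zeta^2+\bigO(\zeta^3)\big).
\]
Thus $\rho_n$ is bounded, hence analytic, at $\infty$, and \eqref{rhon} follows.
\end{proof}

\section{The $\dbar$ estimate}\label{sec:dbar}
\begin{proposition}\label{prop:h}
As $t\to+\infty$,
\begin{equation}\label{h}
h(t)=2ct-d_1+\partial_t\log\theta(\vec\nu)+\frac{1-4\alpha^2}{8t}-\frac1{16t}\sum_{j=1}^{2g+1}\cB(-x_j,\vec\nu)+\bigO(t^{-2}).
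\end{equation}
\end{proposition}

\begin{proof}
Fix a smooth partition of unity $\chi_0,\dots,\chi_n$ on the sphere, independent of $t$, with $\supp\chi_j\subset D_j$ and $\chi_j(\bar z)=\chi_j(z)$. Since $z_j$ lies in no set of the cover but $D_j$, we have $\chi_j=1$ near $z_j$. So $\Sigma=\bigcup_j\supp\dbar\chi_j$ is a compact subset of $\C\setminus Z$. The row vector
\[
\rho=\sum_{j=0}^n\chi_j\rho_j
\]
is smooth on the sphere, analytic off $\Sigma$, and satisfies $\rho(\bar z)=\overline{\rho(z)}$. It equals $\rho_n$ near $\infty$, so the Cauchy--Pompeiu formula reads
\begin{equation}\label{CP}
\rho(z)=(1,0)+\frac1\pi\iint_\Sigma\frac{\dbar\rho(s)}{z-s}\,dA(s).
\end{equation}

On $\Sigma\cap\overline{\C_+}$, write $\rho_*=(\phi,\psi)(PL)^{-1}$. Then $\rho_j=\rho_*(I+\eta_j)$ on $\supp\chi_j$, so $\rho=\rho_*(I+\bigO(t^{-1}))$ by \eqref{eta}. Since $\sum_j\dbar\chi_j=0$, for large $t$ we obtain
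\begin{equation}\label{dbar}
\dbar\rho=\rho_*\sum_{j=0}^n\eta_j\,\dbar\chi_j=\rho\,\Big(\frac1t\sum_{j=1}^n\frac{\kappa_j\,\dbar\chi_j}{\xi_j}P\sigma_3P^{-1}+\bigO(t^{-2})\Big).
\end{equation}
By symmetry, $|\dbar\rho|\le C't^{-1}|\rho|$ on all of $\Sigma$. Then \eqref{CP} gives $\|\rho-(1,0)\|_\infty\le C''t^{-1}\|\rho\|_\infty$, with $C'$ and $C''$ independent of $t$. As $\|\rho\|_\infty$ is finite, we conclude that $\rho=(1,0)+\bigO(t^{-1})$.

Insert this into \eqref{dbar}. Because $(P\sigma_3P^{-1})_{12}=uv$, the second entry of $\dbar\rho$ is
\[
\frac1t\sum_{j=1}^n\kappa_jf_j\,\dbar\chi_j+\bigO(t^{-2}),\qquad f_j=\frac{uv}{\xi_j}=\frac p{\sqrt\cR\,\xi_j}.
\]
Here $f_j$ is real on $S_j\setminus\{z_j\}$. It extends by reflection to an analytic function on $D_j\setminus\{z_j\}$, and the formula then holds in both half-planes. Compare the coefficients of $z^{-1}$ in \eqref{CP}, using \eqref{rhon}, and apply Stokes' theorem:
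\[
h_0-h=\frac1t\sum_{j=1}^n\frac{\kappa_j}\pi\iint f_j\,\dbar\chi_j\,dA+\bigO(t^{-2})=-\frac1t\sum_{j=1}^n\kappa_j\res_{z=z_j}f_j\,dz+\bigO(t^{-2}).
\]
For $0<j<n$ we have $\sqrt\cR\,\xi_j\sim2q(z_j)(z-z_j)$ as $z\to z_j$, so the residue is $\frac12\cB(-x_j,\vec\nu)$ by \eqref{product}. At infinity $f_n\sim z^{-1}$, so the residue is $-1$. This is \eqref{h}.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm1}}
Integrate \eqref{h} from $\sqrt M$ to $\sqrt r$. The remainder is continuous and $\bigO(t^{-2})$, so it contributes a constant plus $\bigO(r^{-1/2})$. The substitution $s=t^2$ gives the stated formula. \qed

\subsection{Proof of Theorem \ref{thm2}}
Fix $z>0$ and put $W=v\,\partial_z\dot u-\dot v\,\partial_zu$. The Schr\"odinger equation of Proposition \ref{prop:P}(e) gives
\[
\dot W=v\,\partial_z\ddot u-\ddot v\,\partial_zu=uv.
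\]
The functions $\hat u=e^{-t\fg}u$ and $\hat v=e^{t\fg}v$ are smooth functions of $z$ and $\vec\nu\in\R^g/\Z^g$. So they are bounded in $t$, and so are their derivatives. Substituting $\partial_zu=t\fg'u+e^{t\fg}\partial_z\hat u$, we find
\[
W=t\fg'\,(v\dot u-\dot vu)+\bigO(1)=2t\fg'+\bigO(1).
\]
Multiplying by $\sqrt{\cR(z)}$ and using \eqref{product}, we get
\[
\int_0^T\big(p(z;t)-2q(z)\big)\,dt=\bigO(1)\qquad\text{as }T\to+\infty.
\]
The left side is a polynomial in $z$ of degree at most $g$, and it stays bounded at each fixed $z>0$. By Lagrange interpolation it stays bounded at $z=-x_j$ as well. Dividing by $q(-x_j)$ proves \eqref{mean}.

Thus $\Delta_j(T)=\int_0^T(\cB(-x_j,\vec\nu(t^2))-2)\,dt$ is bounded. An integration by parts gives
\[
\int_M^r\cB(-x_j,\vec\nu(s))\frac{ds}s=2\log\frac rM+2\Big[\frac{\Delta_j(t)}t\Big]_{\sqrt M}^{\sqrt r}+2\int_{\sqrt M}^{\sqrt r}\frac{\Delta_j(t)}{t^2}\,dt,
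\]
and \eqref{logmean} follows. \qed

\appendix
\section{The Bessel model}\label{app}
For $a>-1$, let $\mathsf i(w)=\sqrt{2\pi w}\,I_a(w)$ and $\mathsf k(w)=\sqrt{2w/\pi}\,K_a(w)$, where $I_a$ and $K_a$ are the modified Bessel functions. For $\re w\ge0$, $w\neq0$, define
\[
\Phi_a=w^{-\sigma_3/2}\begin{pmatrix}\mathsf i&\mathsf k\\\mathsf i'&\mathsf k'\end{pmatrix}e^{-\pi ia\sigma_3/2},\qquad
\Phi_a^\infty=w^{-\sigma_3/2}Q\,e^{(w-\pi ia/2)\sigma_3},\qquad N_a=(\Phi_a^\infty)^{-1}\Phi_a.
\]
The second row of $\Phi_a$ is obtained from the first by applying $w\partial_w+\frac12$.

\begin{lemma}\label{lem:bessel}
We have $\det\Phi_a=-2$ and $\det N_a=1$. Moreover:
\begin{itemize}
\item[(a)] For $w>0$, the matrices $\Phi_ae^{\pi ia\sigma_3/2}$ and $e^{-\pi ia\sigma_3/2}N_ae^{\pi ia\sigma_3/2}$ are real. For $w\in i\R_+$, the matrices $\Phi_aU$ and $(LU)^{-1}N_aU$ are real.
\item[(b)] Let $\kappa=(4a^2-1)/8$ and $\delta>0$. As $w\to\infty$, uniformly for $-\frac\pi2+\delta\le\arg w\le\frac\pi2$,
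\[
N_a(w)=e^{-w\sigma_3}\Big(I-\frac\kappa w\sigma_3+\bigO(w^{-2})\Big)e^{w\sigma_3}L.
\]
\item[(c)] As $w\to0$, $N_0(w)=\bigO(w^{-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
The classical formulas used here are in \cite[\S\S10.27--10.40]{DLMF}. The determinants follow from $I_aK_a'-I_a'K_a=-1/w$. Part (c) follows from the series for $I_0$ and $K_0$, which give $N_0=\bigO(|w|^{-1/2}\log|w|)$.

Part (a) is clear for $w>0$. At $w=is$ with $s>0$, the first row of $\Phi_a$ is $\big(\sqrt{2\pi}J_a(s),-i\sqrt{\pi/2}\,H_a^{(2)}(s)\big)$. Since $\re H_a^{(2)}=J_a$, the matrix $\Phi_aU$ is real. Each row $(u,v)$ of $\Phi_a^\infty$ satisfies $\bar u=iv$, so $\Phi_a^\infty LU$ is real by \eqref{LU}. Hence $(LU)^{-1}N_aU=(\Phi_a^\infty LU)^{-1}\Phi_aU$ is real.

For (b), use the connection formula $\mathsf i(w)=\mathsf k(we^{-\pi i})+ie^{\pi ia}\mathsf k(w)$ and Hankel's expansion $\mathsf k(w)=e^{-w}(1+\kappa/w+\bigO(w^{-2}))$. The latter holds, and may be differentiated, for $|\arg w|\le\frac{3\pi}2-\delta$. Together they give
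\[
\begin{pmatrix}\mathsf i&\mathsf k\\\mathsf i'&\mathsf k'\end{pmatrix}e^{-\pi ia\sigma_3/2}=Q\Big(I-\frac\kappa w\sigma_3+\bigO(w^{-2})\Big)e^{(w-\pi ia/2)\sigma_3}L.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BCL} E. Blackstone, C. Charlier and J. Lenells, The Bessel kernel determinant on large intervals and Birkhoff's ergodic theorem, \emph{Comm. Pure Appl. Math.} \textbf{76} (2023); arXiv:2101.09216.
\bibitem{DIZ} P. Deift, A. Its and X. Zhou, A Riemann--Hilbert approach to asymptotic problems arising in the theory of random matrix models, and also in the theory of integrable statistical mechanics, \emph{Ann. of Math.} \textbf{146} (1997), 149--235.
\bibitem{DKV} P. Deift, I. Krasovsky and J. Vasilevska, Asymptotics for a determinant with a confluent hypergeometric kernel, \emph{Int. Math. Res. Not.} (2011), 2117--2160.
\bibitem{Dy} F. Dyson, Fredholm determinants and inverse scattering problems, \emph{Comm. Math. Phys.} \textbf{47} (1976), 171--183.
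\bibitem{Ehr} T. Ehrhardt, The asymptotics of a Bessel-kernel determinant which arises in random matrix theory, \emph{Adv. Math.} \textbf{225} (2010), 3088--3133.
\bibitem{FK} B. Fahs and I. Krasovsky, Sine-kernel determinant on two large intervals, \emph{Comm. Pure Appl. Math.} \textbf{77} (2024); arXiv:2003.08136.
\bibitem{FaK} H. Farkas and I. Kra, \emph{Riemann Surfaces}, 2nd ed., Springer, 1992.
\bibitem{IIKS} A. Its, A. Izergin, V. Korepin and N. Slavnov, Differential equations for quantum correlation functions, \emph{Internat. J. Modern Phys. B} \textbf{4} (1990), 1003--1037.
\bibitem{IM} A. Its and V. Matveev, Schr\"odinger operators with finite-gap spectrum and $N$-soliton solutions of the Korteweg--de Vries equation, \emph{Theoret. and Math. Phys.} \textbf{23} (1975), 343--355.
\bibitem{JM} R. Johnson and J. Moser, The rotation number for almost periodic potentials, \emph{Comm. Math. Phys.} \textbf{84} (1982), 403--438.
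\bibitem{MM} K. T.-R. McLaughlin and P. D. Miller, The $\dbar$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, \emph{Int. Math. Res. Pap.} (2006), Art. ID 48673.
\bibitem{Mus} N. I. Muskhelishvili, \emph{Singular Integral Equations}, Noordhoff, 1953.
\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{TW} C. Tracy and H. Widom, Level spacing distributions and the Bessel kernel, \emph{Comm. Math. Phys.} \textbf{161} (1994), 289--309.
\bibitem{Wid} H. Widom, Asymptotics for the Fredholm determinant of the sine kernel on a union of intervals, \emph{Comm. Math. Phys.} \textbf{171} (1995), 159--180.
\bibitem{XZZ} T. Xu, L. Zhang and Z. Zhao, Confluent hypergeometric kernel determinant on multiple large intervals, arXiv:2508.10463.
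\end{thebibliography}
\end{document}
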